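\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\CDH{\ensuremath{\mathsf{CDH}}}
\newcommand\DHom{\ensuremath{\mathsf{DH}}}
\newcommand\SLH{\ensuremath{\mathsf{SLH}}}
\newcommand\CH{\ensuremath{\mathsf{CH}}}
\newcommand\cont{\mathfrak c}
\newcommand\HH{\mathcal H}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\JJ{\mathbb J}
\newcommand\TT{\mathbb T}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Homogeneous $\lambda$-sets]{Homogeneous $\lambda$-sets and countable dense homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

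\begin{abstract}
We prove that every uncountable homogeneous zero-dimensional $\lambda$-set is countable dense homogeneous (\CDH). This gives an internal characterization of the zero-dimensional meager \CDH\ spaces. In any dimension, a strongly locally homogeneous $\lambda$-set is \CDH\ provided its non-empty open sets are uncountable. Zero-dimensionality can be dropped from the first statement if and only if there is no $\lambda$-set of size $\cont$, and this happens if and only if there is no connected meager \CDH\ space. We also show that the answers to two questions of Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill are independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are metrizable, and a \emph{meager} space is one that is meager in itself. A separable space is \emph{countable dense homogeneous} (\CDH) if its homeomorphism group acts transitively on its countable dense subsets. The classical source of examples is the theorem of Bessaga and Pe{\l}czy\'nski \cite{BP} that strongly locally homogeneous Polish spaces are \CDH.

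Meager \CDH\ spaces are very far from being Polish. By a theorem of Fitzpatrick and Zhou \cite{FZ} they are \emph{$\lambda$-sets}, that is, separable spaces whose countable subsets are all $G_\delta$. (We do not require $\lambda$-sets to be zero-dimensional.) Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite[Theorem 4.1]{HHM} found a partial converse: an uncountable $\lambda$-set $X\subseteq 2^\omega$ that is saturated under tail equivalence is \CDH, with witnessing homeomorphisms that extend over $2^\omega$. They asked for an internal characterization of the meager \CDH\ spaces. The best result in this direction that we know of is due to Medvedev \cite{Med}; see \cite{AMZ} for a recent application. It states that an uncountable $\lambda$-set is \CDH\ if it is \emph{strongly homogeneous}, meaning that it is zero-dimensional and homeomorphic to each of its non-empty clopen subsets. Medvedev also showed that such a space is homeomorphic to its co-countable subspaces, and he proved non-separable versions of both results.

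We show that ordinary homogeneity is enough. More precisely, \emph{a zero-dimensional separable space is meager and \CDH\ if and only if it is a topological sum of uncountable homogeneous $\lambda$-sets}. We also determine which meager subspaces of $2^\omega$ are \CDH\ by means of homeomorphisms of $2^\omega$. Both characterizations follow from Theorem~\ref{main}, which assumes neither zero-dimensionality nor separability. In the separable case it says that \emph{a strongly locally homogeneous $\lambda$-set whose non-empty open sets are uncountable is \CDH\ and is homeomorphic to each of its co-countable subspaces}.

Question 4.10 of \cite{HHM} asks whether a homogeneous zero-dimensional meager \CDH\ space has to be strongly homogeneous. We show that it does in the Cohen model, and we construct a counterexample from any $\lambda$-set of size $\cont$. So even in dimension zero our hypothesis cannot be reduced to Medvedev's.

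The last section concerns positive dimension, where neither homogeneity nor strong local homogeneity gives a characterization in ZFC. The first fails to be sufficient, and the second fails to be necessary, exactly when there is a $\lambda$-set of size $\cont$. Hru\v{s}\'ak and van Mill \cite{HM} proved that the existence of a connected meager \CDH\ space is independent of ZFC, using \CH\ for the construction. We show that it too is equivalent to the existence of a $\lambda$-set of size $\cont$. Finally, under \CH\ we construct a meager \CDH\ space that is homeomorphic to none of its proper subspaces. Together with Theorem~\ref{main}, this shows that ZFC does not decide Question 4.11 of \cite{HHM}.

\section{$\lambda$-sets and $\Lambda$-sets}

We write $\HH(Z)$ for the homeomorphism group of $Z$ and, for $X\subseteq Z$, put
$$\HH(Z,X)=\{h\in\HH(Z):h[X]=X\}.$$
If $\Gamma\subseteq\HH(Z)$ and $A\subseteq Z$, then $\Gamma A=\bigcup_{\gamma\in\Gamma}\gamma[A]$. A space is \emph{zero-dimensional} if it has a base of clopen sets. The facts from dimension theory that we use are in \cite[Chapter 1]{Eng}. The first lemma collects standard observations; compare \cite[\S2]{HHM}.

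\begin{lemma}\label{basic}
Let $X$ and $Z$ be separable.
\begin{enumerate}
\item If $X$ maps continuously, with countable fibers, into a $\lambda$-set, then $X$ is a $\lambda$-set.
\item If $X$ is a countable union of closed $\lambda$-sets, then $X$ is a $\lambda$-set.
\item Let $\Gamma\subseteq\HH(Z)$ be a countable group, and let $K\subseteq Z$ be a compact set meeting each orbit at most once. If $A\subseteq K$ is a $\lambda$-set, then $\Gamma A$ is a $\lambda$-set and $\dim\Gamma A=\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subseteq X$ be countable. If $f$ is as in (1), then $f^{-1}[f[C]]$ is a countable $G_\delta$-set containing $C$, so $C$ is $G_\delta$. In (2), the set $X\setminus C$ meets each of the closed pieces in an $F_\sigma$-set. In (3), each $\gamma[A]=\Gamma A\cap\gamma[K]$ is closed in $\Gamma A$, so (2) and the countable closed sum theorem apply.
\end{proof}

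Raising the dimension of a $\lambda$-set by passing to a graph is an idea of Mazurkiewicz and Szpilrajn \cite{MS}; see also \cite{HM}. We need the following form of it. Let $I=[0,1]$.

\begin{lemma}\label{graph}
Suppose that there is a $\lambda$-set of size $\cont$, and let $1\le n<\omega$. Then there are a $\lambda$-set $L\subseteq2^\omega$ of size $\cont$ and a function $L\to I^n$ whose graph $A$ meets every closed subset of $2^\omega\times I^n$ whose projection to $2^\omega$ has non-empty interior. The set $A$ is an $n$-dimensional $\lambda$-set.
\end{lemma}

\begin{proof}
Embed the given $\lambda$-set in the Hilbert cube, map $2^\omega$ continuously onto the cube, and select one preimage of each point of the $\lambda$-set. The result is a $\lambda$-set by Lemma~\ref{basic}(1). Delete its relatively open subsets of size less than $\cont$. Since $\cont$ has uncountable cofinality, fewer than $\cont$ points are lost. The closure of the remaining set $L$ is a Cantor set, which we identify with $2^\omega$. Now $L$ has $\cont$ points in every non-empty open set. There are $\cont$ closed sets to be met, so we can recursively choose distinct points of $L$ in their projections and define the function accordingly.

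By Lemma~\ref{basic}(1), $A$ is a $\lambda$-set, and clearly $\dim A\le n$. Suppose that $\dim A<n$. Applying the separation theorem $n$ times, we find partitions $S_i$ in $2^\omega\times I^n$ between $2^\omega\times\{t:t_i=0\}$ and $2^\omega\times\{t:t_i=1\}$ such that $\bigcap_{i<n}S_i$ misses $A$. But this closed set meets every cube $\{c\}\times I^n$ by Brouwer's theorem, a contradiction.
\end{proof}

In non-separable spaces the role of countable sets is played by $\sigma$-discrete sets. With respect to any compatible metric, these are the countable unions of uniformly discrete sets, and every space has a dense one. A space is \emph{densely homogeneous} (\DHom) if its homeomorphism group acts transitively on its dense $\sigma$-discrete subsets. A subspace $X$ of $Z$ is \emph{relatively \DHom} in $Z$ if $\HH(Z,X)$ acts transitively on the dense $\sigma$-discrete subsets of $X$. For separable $X$ we say \emph{relatively \CDH}.

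Following \cite{Med}, a \emph{$\Lambda$-set} is a space whose $\sigma$-discrete subsets are all $G_\delta$. A $\Lambda$-set without isolated points is meager, since a dense $\sigma$-discrete subset and its complement are both meager. We call a space \emph{nowhere $\sigma$-discrete} if none of its non-empty open subsets is $\sigma$-discrete. By paracompactness, a homogeneous space is either $\sigma$-discrete or nowhere $\sigma$-discrete.

The following necessary conditions are known.

\begin{lemma}\label{necessary}
Let $X$ be meager and relatively \DHom\ in $Z$. Then $X$ is a nowhere $\sigma$-discrete $\Lambda$-set, and the orbits of $\HH(Z,X)$ in $X$ are clopen in $X$.
\end{lemma}

\begin{proof}
Meager \DHom\ spaces are $\Lambda$-sets by \cite[Theorem 1.2]{Med}; the separable case is in \cite{FZ}. Having no isolated points, $X$ contains two disjoint dense sets, and hence a dense $\sigma$-discrete set $D$ with empty interior. If $U$ were a non-empty $\sigma$-discrete open set, no homeomorphism would map $D$ onto $D\cup U$.

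If the orbit of $x\in X$ had empty interior in $X$, some dense $\sigma$-discrete set $D$ would miss it, and no member of $\HH(Z,X)$ would map $D$ onto $D\cup\{x\}$. So every orbit has non-empty interior. It follows that all orbits are open, and hence clopen.
\end{proof}

\section{Homeomorphisms with small supports}

A homeomorphism is \emph{supported in} $U$ if it is the identity outside $U$. We say that $X\subseteq Z$ is \emph{relatively \SLH} in $Z$ if, whenever $U\subseteq Z$ is open and $x\in X\cap U$, the set
$$\{h(x):h\in\HH(Z,X)\text{ is supported in }U\}$$
is a neighborhood of $x$ in $X$. For $Z=X$ this is \emph{strong local homogeneity} (\SLH). The definition by means of a base, used in \cite{HHM}, clearly implies this one.

Fix a metric $d$ on $Z$. We also write $d$ for the supremum distance between maps.

\begin{lemma}\label{point}
Let $x,y\in X\subseteq Z$, let $V_0\supseteq V_1\supseteq\cdots$ be open neighborhoods of $x$ in $Z$, and let $g_k\in\HH(Z,X)$. Suppose that $g_{k+1}=g_k$ outside $V_k$, that $y\in g_k[V_k]$, and that the diameters of $V_k$ and $g_k[V_k]$ tend to $0$. Then some $h\in\HH(Z,X)$ sends $x$ to $y$ and agrees with $g_0$ outside $V_0$.
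\end{lemma}

\begin{proof}
Put $W_k=g_k[V_k]$. Since $g_{k+1}[V_k]=W_k$, these sets decrease. Let $h(x)=y$, and let $h=g_k$ outside $V_k$. Then $h$ maps $Z\setminus\overline{V_k}$ homeomorphically onto $Z\setminus\overline{W_k}$ for every $k$, and hence $Z\setminus\{x\}$ homeomorphically onto $Z\setminus\{y\}$. As $h[V_k]=W_k$, it is a homeomorphism of $Z$. Clearly $h[X]=X$.
\end{proof}

The next lemma is a relative form of a familiar argument; compare van Mill \cite{vM}.

\begin{lemma}\label{zero}
Let $Z$ be zero-dimensional and let $\emptyset\ne X\subseteq Z$.
\begin{enumerate}
\item If all orbits of $\HH(Z,X)$ in $X$ are dense in $X$, then there is only one such orbit.
\item If all these orbits are open in $X$, then $X$ is relatively \SLH\ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\HH(Z,X)$, and let $A$ be a clopen set disjoint from $a[A]$. The map that equals $a$ on $A$, $a^{-1}$ on $a[A]$ and the identity elsewhere belongs to $\HH(Z,X)$. Call it a \emph{swap}. If $x\ne a(x)$, a swap sending $x$ to $a(x)$ can be supported in any open set containing both points. This proves (2).

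For (1), suppose that $x,y\in X$ lie in different orbits. We obtain a contradiction by constructing sequences as in Lemma~\ref{point}. Let $g_0=\id$ and $V_0=Z$. Given $g_k$ and $V_k$, put $y'=g_k^{-1}(y)\in V_k$. Choose disjoint open sets $U\ni x$ and $W\ni y'$ inside $V_k$ such that $U$ and $g_k[W]$ have diameter less than $2^{-k}$. Take $a,b\in\HH(Z,X)$ with $a(x)\in W$ and $b(y')\in U$. The four points $x,b(y'),a(x),y'$ are distinct. So there are clopen sets $A\ni x$ and $B\ni y'$ such that $A,b[B]$ are disjoint subsets of $U$ and $a[A],B$ are disjoint subsets of $W$. Let $s$ be the product of the two corresponding swaps, and put $g_{k+1}=g_ks$ and $V_{k+1}=A\cup b[B]$. Then $V_{k+1}\subseteq U$ and $y\in g_{k+1}[V_{k+1}]\subseteq g_k[W]$.
\end{proof}

A \emph{rational ball} in $\RR^m$ is an open ball with rational center and radius. The homeomorphisms supported in such a ball form a separable space under the supremum distance. For each rational ball choose a countable dense set of them, and let $\Gamma_m$ be the countable group generated by all these sets.

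\begin{lemma}\label{euclid}
Every non-empty $\Gamma_m$-invariant set $X\subseteq\RR^m$ is dense, homogeneous and relatively \SLH\ in $\RR^m$.
\end{lemma}

\begin{proof}
Density is immediate. For the rest it suffices to show that, if $x,y\in X$ lie in a rational ball $V_0$, then some $h\in\HH(\RR^m,X)$ supported in $V_0$ sends $x$ to $y$. We apply Lemma~\ref{point} with $g_0=\id$.

Suppose that $g_k\in\Gamma_m$ is given, together with a rational ball $V_k$ containing $x$ and $y'=g_k^{-1}(y)$. Take $f\in\HH(\RR^m)$ supported in $V_k$ with $f(x)=y'$. Choose a rational ball $V_{k+1}\subseteq V_k$ containing $x$ such that $V_{k+1}$ and $g_kf[V_{k+1}]$ have diameter less than $2^{-k}$. If $\gamma\in\Gamma_m$ is supported in $V_k$ and close enough to $f$, then $\gamma^{-1}(y')\in V_{k+1}$, and $g_k\gamma[V_{k+1}]$ has diameter less than $2^{-k}$. Put $g_{k+1}=g_k\gamma$.
\end{proof}

We will take limits by means of the following observation. Its first part does not need completeness.

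\begin{lemma}\label{limit}
Let $h_n\in\HH(Z)$ and $P_0\subseteq P_1\subseteq\cdots\subseteq Z$ satisfy
\begin{itemize}
\item[(a)] $h_{n+1}=h_n$ on $P_n$,
\item[(b)] $d(h_{n+1},h_n)\le2^{-n}$ and $d(h_{n+1}^{-1},h_n^{-1})\le2^{-n}$.
\end{itemize}
Then $h=\bigcup_n(h_n{\restriction}P_n)$ is a homeomorphism of $\bigcup_nP_n$ onto $\bigcup_nh_n[P_n]$. If $d$ is complete, then $h$ extends to a homeomorphism of $Z$.
\end{lemma}

\begin{proof}
By (a), $h$ is a bijection. On their domains, $h$ and $h^{-1}$ are the pointwise limits of $(h_n)$ and $(h_n^{-1})$. The convergence is uniform by (b), so both are continuous. If $d$ is complete, the two sequences converge uniformly on all of $Z$, and their limits are continuous and mutually inverse.
\end{proof}

\section{\CDH\ spaces from homogeneous $\lambda$-sets}

We now prove the main theorem. As in \cite{HHM} and \cite{Med}, the two given dense sets are first enlarged to an invariant set $Q$. Those papers then use Knaster--Reichbach covers, which require clopen sets of unrelated sizes to be homeomorphic. We use small supports instead, as in the classical argument for Polish spaces. The fact that $Q$ is $G_\delta$ allows us to move each point of the space only finitely many times.

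\begin{theorem}\label{main}
Let $X$ be a nowhere $\sigma$-discrete $\Lambda$-set that is relatively \SLH\ in $Z$, where either $Z=X$ or $Z$ is completely metrizable. Then
\begin{enumerate}
\item $X$ is relatively \DHom\ in $Z$, and
\item $X\setminus A$ is homeomorphic to $X$ for every $\sigma$-discrete $A\subseteq X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a metric $d$ on $Z$, complete if $Z\ne X$. Note that members of $\HH(Z,X)$ supported in distinct members of a discrete family of open sets combine to a single member of $\HH(Z,X)$. Let $D$ and $E$ be dense $\sigma$-discrete subsets of $X$. Since $X$ is nowhere $\sigma$-discrete, it has a dense $\sigma$-discrete subset $C$ disjoint from $D\cup E$.

\smallskip
{\bf Claim.} \emph{There is a $\sigma$-discrete set $Q$ with $C\cup D\cup E\subseteq Q\subseteq X$ for which the group $G=\HH(Z,X)\cap\HH(Z,Q)$ has the following property. If $q\in Q$, $U$ is a neighborhood of $q$ in $Z$, and $T\in\{C,D,E\}$, then some $g\in G$ supported in $U$ satisfies $g(q)\in T$.}
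\smallskip

Let $Q_0=C\cup D\cup E$. Given a $\sigma$-discrete set $Q_j\subseteq X$, write it as a countable union of uniformly discrete sets. Consider one of these sets $S$, a set $T\in\{C,D,E\}$, and an $m$ so large that the balls $B(q,2^{-m})$, $q\in S$, form a discrete family. For each $q\in S$ choose $g_q\in\HH(Z,X)$ supported in $B(q,2^{-m})$ with $g_q(q)\in T$. Combine these maps into one homeomorphism $g_{S,T,m}$. Do this for all such $S,T,m$. The combined homeomorphisms obtained at this and all earlier stages generate a countable group $G_j$. Put $Q_{j+1}=G_jQ_j$, which is again $\sigma$-discrete.

The set $Q=\bigcup_jQ_j$ is mapped onto itself by every $g_{S,T,m}$. Each constituent $g_q$ agrees with $g_{S,T,m}$ on a ball that it maps onto itself, and is the identity elsewhere. Hence $g_q[Q]=Q$, and the claim follows.

\smallskip
Write $Q=\bigcup_kS_k$ with each $S_k$ uniformly discrete. Since $X\setminus Q$ is $F_\sigma$ in $X$, there are closed sets $F_k\subseteq Z$ that miss $Q$ and cover $X\setminus Q$. We construct $h_n\in G$ and increasing closed sets $P_n\subseteq Z$ that satisfy (a) and (b) of Lemma~\ref{limit} as well as
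\begin{itemize}
\item[(c)] if $q\in P_n\cap Q$, then $q\in D$ if and only if $h_n(q)\in E$,
\item[(d)] $F_k\cup S_k\subseteq P_{2k+1}$ and $F_k\cup S_k\subseteq h_{2k+2}[P_{2k+2}]$.
\end{itemize}
Start with $h_0=\id$ and $P_0=\emptyset$.

Let $n=2k$. For $q\in S_k\setminus P_n$ choose open sets $U_q\ni q$ that miss $P_n$ and form a discrete family, so small that $U_q$ and $h_n[U_q]$ have diameter at most $2^{-n}$. Since $h_n(q)\in Q$, there is $g_q\in G$ supported in $h_n[U_q]$ that sends $h_n(q)$ into $E$ if $q\in D$, and into $C$ otherwise. The sets $h_n[U_q]$ form a discrete family, so these maps combine to some $g\in G$. Put
$$h_{n+1}=gh_n,\qquad P_{n+1}=P_n\cup F_k\cup S_k.$$
The maps $h_n$ and $h_{n+1}$ agree outside $\bigcup_qU_q$, and they give each $U_q$ the same image. This implies (a) and (b). Condition (c) holds because $F_k\cap Q=\emptyset$.

For $n=2k+1$, apply the same step to $h_n^{-1}$ and the closed set $h_n[P_n]$, with $D$ and $E$ interchanged. This defines $h_{n+1}^{-1}$, and we put $P_{n+1}=P_n\cup h_{n+1}^{-1}[F_k\cup S_k]$.

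By (d), both $\bigcup_nP_n$ and $\bigcup_nh_n[P_n]$ contain $X$. So under either assumption on $Z$, Lemma~\ref{limit} yields $h\in\HH(Z)$. At each point of $X$, the map $h$ agrees with some $h_n$, and $h^{-1}$ agrees with some $h_n^{-1}$. Therefore $h[X]=X$ and $h[Q]=Q$, and (c) gives $h[D]=E$. This proves (1).

For (2) we may assume that $Z=X$, since $X$ is itself \SLH. Take $D=E\supseteq A$ and repeat the recursion without (c) and (d), making two changes. For $n=2k$, put $h_{n+1}=h_n$ and $P_{n+1}=P_n\cup F_k\cup(S_k\setminus A)$. For $n=2k+1$, arrange that $h_{n+1}^{-1}(q)\in C$ for every $q\in S_k\setminus h_n[P_n]$. Since $h_{n+1}^{-1}[F_k]$ misses $Q$, no point of $A$ ever enters $P_n$. Thus $\bigcup_nP_n=X\setminus A$ and $\bigcup_nh_n[P_n]=X$, and Lemma~\ref{limit} applies.
\end{proof}

Combining the theorem with Lemmas~\ref{necessary} and~\ref{zero}, first for $Z=X$ and then for $Z=2^\omega$, we obtain the two characterizations.

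\begin{corollary}\label{char}
A zero-dimensional space is meager and \DHom\ if and only if it is a topological sum of homogeneous $\Lambda$-sets, none of which is $\sigma$-discrete. Every such space is \SLH\ and is homeomorphic to the complement of each of its $\sigma$-discrete subsets. In particular, every uncountable homogeneous zero-dimensional $\lambda$-set is \CDH.
\end{corollary}

\begin{corollary}\label{relative}
A meager space $X\subseteq2^\omega$ is relatively \CDH\ in $2^\omega$ if and only if it is a $\lambda$-set and the orbits of $\HH(2^\omega,X)$ in $X$ are uncountable and open in $X$. In particular, an uncountable $\lambda$-set $X\subseteq 2^\omega$ is relatively \CDH\ whenever it is invariant under a subgroup of $\HH(2^\omega)$ all of whose orbits are dense.
\end{corollary}

For instance, it suffices that $X$ be invariant under one minimal homeomorphism, or under changes of finitely many coordinates. The latter case contains \cite[Theorem 4.1]{HHM}. Since strongly homogeneous spaces are homogeneous, Corollary~\ref{char} contains the results of \cite{Med} quoted in the introduction.

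Next we compare homogeneity with strong homogeneity. The use of an invariant measure to tell clopen sets apart is due to van Douwen \cite{vD}. A single measure will not do here, because the given $\lambda$-set may be universally null. We use a different measure against each potential embedding.

\begin{theorem}\label{notstrong}
If there is a $\lambda$-set of size $\cont$, then there is a homogeneous meager \CDH\ space $X\subseteq2^\omega$ such that every embedding of $X$ into itself has dense range. In particular, $X$ is not strongly homogeneous.
\end{theorem}

\begin{proof}
For $m<\omega$ consider the compact set
$$K_m=\Bigl\{x\in2^\omega:\exists p\in I\ \forall n\ge1\ \Bigl|\sum_{i<n}x(i)-pn\Bigr|\le mn^{2/3}\Bigr\}.$$
The limit $\delta(x)=\lim_n\frac1n\sum_{i<n}x(i)$ exists uniformly on $K_m$, so $\delta$ is continuous on each $K_m$. For $0<p<1$ let $Y_p=\{x\in\bigcup_mK_m:\delta(x)=p\}$, and let $\mu_p$ be the Bernoulli product measure with parameter $p$. Hoeffding's inequality and the Borel--Cantelli lemma give $\mu_p(Y_p)=1$. Let $\Sigma$ be the countable group of homeomorphisms of $2^\omega$ that permute finitely many coordinates. It preserves each $Y_p$ and each $\mu_p$, and the orbit of every point of $Y_p$ is dense in $2^\omega$.

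By Lemma~\ref{graph} there is a $\lambda$-set $L\subseteq(0,1)$ of size $\cont$. Let $f_\alpha$, $\alpha<\cont$, list the continuous injections from $G_\delta$-subsets of $2^\omega$ into $2^\omega$ whose range is not dense. We recursively choose distinct $p_\alpha\in L$ and points $x_\alpha\in Y_{p_\alpha}$, and at each stage we declare at most one point \emph{forbidden}.

At stage $\alpha$, pick an unused $p=p_\alpha\in L$ such that $Y_p$ contains no point forbidden so far. If $Y_p\not\subseteq\dom f_\alpha$, choose $x_\alpha\in Y_p\setminus\dom f_\alpha$. Otherwise let
$$N=\{x\in Y_p:f_\alpha(x)\in\Sigma x\}.$$
This set splits into countably many Borel pieces, on each of which $f_\alpha$ agrees with a member of $\Sigma$. Since $f_\alpha$ is injective and its range misses a non-empty open set, $\mu_p(N)=\mu_p(f_\alpha[N])<1$. Hence $Y_p\setminus N$ has size $\cont$. Choose $x_\alpha\in Y_p\setminus N$ with $f_\alpha(x_\alpha)\notin\bigcup_{\beta<\alpha}\Sigma x_\beta$, and forbid $f_\alpha(x_\alpha)$.

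Let $X=\bigcup_\alpha\Sigma x_\alpha$. The function $\delta$ maps each $X\cap K_m$ into $L$ with countable fibers, so $X$ is a $\lambda$-set by Lemma~\ref{basic}. It is homogeneous by Lemma~\ref{zero}, and hence meager and \CDH\ by Corollary~\ref{char}. By Lavrentiev's theorem, an embedding $X\to X$ with non-dense range would extend to some $f_\alpha$. Then $x_\alpha\in\dom f_\alpha$, so $f_\alpha(x_\alpha)$ would be a forbidden point of $X$. But $X$ contains no forbidden points.
\end{proof}

No such example can be small. As usual, $\cov(\mathcal M)$ is the least number of nowhere dense sets needed to cover $\omega^\omega$.

\begin{proposition}\label{small}
Let $X$ be a homogeneous zero-dimensional separable space without isolated points. If $|X|<\cov(\mathcal M)$, then $X$ is strongly homogeneous.
\end{proposition}

\begin{proof}
We show that every non-empty clopen set $U\subseteq X$ is homeomorphic to $Y=X\times\omega$. Since $|U|<\cont$, the set $U$ is not compact, so it has a partition $\{U_k:k<\omega\}$ into non-empty clopen sets. By homogeneity, for each $k$ there is a cover $\{V_{k,i}:i<\omega\}$ of $Y$ by clopen sets homeomorphic to clopen subsets of $U_k$. For $y\in Y$, the set of those $f\in\omega^\omega$ with $y\notin\bigcup_kV_{k,f(k)}$ is nowhere dense. Hence $Y=\bigcup_kV_{k,f(k)}$ for some $f$.

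Make this cover disjoint and embed its $k$-th member as a clopen subset of $U_k$. This embeds $Y$ as a clopen subset of $U$. So $U\approx Y\oplus R$ for some clopen $R\subseteq X$. Finally, $Y\approx(R\times\omega)\oplus((X\setminus R)\times\omega)\approx Y\oplus R$.
\end{proof}

There is always a $\lambda$-set of size $\mathfrak b$ \cite{Rot}. In the Cohen model, obtained by adding $\omega_2$ Cohen reals to a model of \CH, we have $\cov(\mathcal M)=\cont=\omega_2$, and every $\lambda$-set has size at most $\omega_1$ by a theorem of Miller \cite[Theorem 22]{Mil}. This settles \cite[Question 4.10]{HHM}.

\begin{corollary}
The statement that every homogeneous zero-dimensional meager \CDH\ space is strongly homogeneous holds in the Cohen model and fails if $\mathfrak b=\cont$.
\end{corollary}

\section{Meager \CDH\ spaces of positive dimension}

The next theorem determines exactly when Corollary~\ref{char} remains true for separable spaces of arbitrary dimension.

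\begin{theorem}\label{equiv}
The following statements are equivalent:
\begin{enumerate}
\item There is a $\lambda$-set of size $\cont$.
\item For every $1\le n<\omega$ there is a homogeneous, connected, locally connected, $n$-dimensional $\lambda$-set that is relatively \CDH\ in $\RR^{2n+1}$.
\item There is a non-empty connected meager \CDH\ space.
\item There is an uncountable homogeneous $\lambda$-set that is not \CDH.
\item There is a meager \CDH\ space that is not \SLH.
\end{enumerate}
\end{theorem}

\begin{proof}
Spaces of size less than $\cont$ are zero-dimensional. So if (1) fails, then (2)--(5) fail by Lemma~\ref{necessary} and Corollary~\ref{char}. Clearly (2) implies (3). If $X$ is as in (2), then $X\times\mathbb Q$ is a homogeneous $\lambda$-set by Lemma~\ref{basic}(2). Some of its countable dense subsets meet every component and others do not, so (4) holds. It remains to derive (2) and (5) from (1).

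\smallskip
$(1)\Rightarrow(2)$. Let $m=2n+1$ and $P=2^\omega\times I^n$. For $\gamma\in\Gamma_m$ and disjoint closed sets $R,S\subseteq P$, consider the open set
$$\{e\in C(P,\RR^m):\gamma e[R]\cap e[S]=\emptyset\}.$$
It is dense. Indeed, given $e$, we can approximate $\gamma e{\restriction}R$ and $e{\restriction}S$ by maps into polyhedra of dimension at most $n$, since $\dim P=n$. As $2n<m$, a small translation of the second polyhedron makes the two disjoint. Compose the first approximation with $\gamma^{-1}$, and use Tietze's theorem to extend the resulting map on $R\cup S$ to a map on $P$ close to $e$.

Let $R$ and $S$ range over the closures of the members of a countable base. By the Baire category theorem there is $e$ such that $\gamma e(u)\ne e(v)$ whenever $u\ne v$ and $\gamma\in\Gamma_m$. Thus $e$ is an embedding, and $K=e[P]$ meets each $\Gamma_m$-orbit at most once. Take $A\subseteq P$ from Lemma~\ref{graph} and put $X=\Gamma_me[A]$. By Lemma~\ref{basic}(3), $X$ is an $n$-dimensional $\lambda$-set. By Lemma~\ref{euclid} and Theorem~\ref{main}, it is homogeneous and relatively \CDH.

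To finish, we show that $X\cap B$ is connected for every rational ball $B$. Otherwise it is covered by two disjoint non-empty open sets $U,V\subseteq B$. Fix $c\in2^\omega$ and distinct $s,t\in I^n$. Some compactly supported homeomorphism of $\RR^m$ maps $K$ into $B$, $e(c,s)$ into $U$, and $e(c,t)$ into $V$. Hence so does some $\gamma\in\Gamma_m$. For all $c'$ near $c$, the connected set $\gamma e[\{c'\}\times I^n]$ meets both $U$ and $V$, so it is not contained in $U\cup V$. The projection of the closed set $\{w\in P:\gamma e(w)\notin U\cup V\}$ to $2^\omega$ therefore has non-empty interior, and the set contains some $w\in A$. Then $\gamma e(w)$ is a point of $X\cap B$ outside $U\cup V$, a contradiction.

\smallskip
$(1)\Rightarrow(5)$. Let $\JJ$ be the group of $2$-adic integers, let $\TT=\RR/\mathbb Z$, and let $Z=\JJ\times\TT$. Give $Z$ the maximum $d$ of the usual invariant metrics, and let $\pi\colon Z\to\JJ$ be the projection. We call the fibers of $\pi$ \emph{circles}. They are the components of $Z$, so every homeomorphism permutes them. Let $\Gamma$ be the dense subgroup of $Z$ generated by $(1,\theta)$, where $\theta$ is irrational.

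By Mycielski's theorem \cite{Myc}, some Cantor set $K\subseteq\JJ$ meets each coset of $\mathbb Z$ at most once. Identify $K$ with $2^\omega$ and $I$ with an arc of $\TT$. Take $L$ and $A\subseteq K\times I$ from Lemma~\ref{graph} with $n=1$, and put $X=A+\Gamma$. By Lemma~\ref{basic}(3), $X$ is a one-dimensional $\lambda$-set, and $\pi[X]=L+\mathbb Z$ is a $\lambda$-set. As $X$ consists of uncountably many cosets of $\Gamma$, its non-empty open sets are uncountable. In particular, $X$ is meager.

The map $\pi$ is injective on $X$, so clopen sets separate the points of $X$. Suppose that $X$ is \SLH, and let $U$ be a neighborhood of a point $x$ in $X$. Take $h\in\HH(X)$ supported in $U$ with $h(x)\ne x$, and a clopen set $O$ containing $h(x)$ but not $x$. Then $h^{-1}[O]\setminus O$ is a clopen neighborhood of $x$ inside $U$. This contradicts $\dim X=1$, so $X$ is not \SLH.

To see that $X$ is \CDH, we use the following substitute for small supports.

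\smallskip
{\bf Claim.} \emph{If $x,y\in X$ and $0<d(x,y)<\varepsilon$, then there is an involution $g\in\HH(Z,X)$, supported in $\pi^{-1}[B(\pi(x),\varepsilon)]$, such that $g(x)=y$ and $d(g,\id)\le\varepsilon$.}
\smallskip

Put $v=y-x$ and $W_k=\pi^{-1}[\pi(x)+2^k\JJ]$. Choose $l$ with $\pi(v)\notin2^l\JJ$. The clopen sets $W_l$ and $W_l+v$ are disjoint and lie in $\pi^{-1}[B(\pi(x),\varepsilon)]$. For $k\ge l$ choose $v_k\in\Gamma$ with $d(v_k,v)<2^{-k-1}$ and $d(v_k,0)<\varepsilon$. Translation by $v_k$ maps $W_k\setminus W_{k+1}$ onto $(W_k\setminus W_{k+1})+v$. Together with translation by $v$ on the circle $\bigcap_kW_k$, these maps form a homeomorphism of $W_l$ onto $W_l+v$. It maps $X\cap W_l$ onto $X\cap(W_l+v)$, because that circle meets $X$ only in $x$, and its image meets $X$ only in $y$. Extend it by its inverse on $W_l+v$ and by the identity elsewhere. This proves the claim.

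\smallskip
Let $D,E,C$ be countable dense subsets of $X$, with $C$ disjoint from $D\cup E$. Fix an involution as in the claim for each pair $x,y$ and each rational $\varepsilon>d(x,y)$. Enlarge $C\cup D\cup E$ to a countable set $Q=\{q_k:k<\omega\}\subseteq X$ closed under the involutions attached to pairs of its points. Since $\pi[Q]$ is $G_\delta$ in $\pi[X]$, there are closed sets $F_k$, each a union of circles, that miss $Q$ and cover $X\setminus Q$. Let $S_k$ be the circle through $q_k$, so that $S_k\cap Q=\{q_k\}$.

We construct $h_n\in\HH(Z,X)\cap\HH(Z,Q)$ and closed unions of circles $P_n$ satisfying (a)--(d) from the proof of Theorem~\ref{main}. Let $n=2k$. If $q_k\in P_n$, put $h_{n+1}=h_n$. Otherwise let $x=h_n(q_k)$. Choose a rational $0<\varepsilon\le2^{-n}$ so small that $\pi^{-1}[B(\pi(x),\varepsilon)]$ misses $h_n[P_n]$, and that $d(z,z')\le\varepsilon$ implies $d(h_n^{-1}(z),h_n^{-1}(z'))\le2^{-n}$. Pick $y$ with $0<d(x,y)<\varepsilon$, taking it in $E$ if $q_k\in D$ and in $C$ otherwise. Put $h_{n+1}=gh_n$, where $g$ is the involution attached to $x,y,\varepsilon$. In either case let $P_{n+1}=P_n\cup F_k\cup S_k$. At odd steps do the same for $h_n^{-1}$, with $D$ and $E$ interchanged. As before, Lemma~\ref{limit} gives $h\in\HH(Z,X)$ with $h[D]=E$.
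\end{proof}

The general position argument above needs at least three dimensions. Under \CH\ it can be avoided.

\begin{theorem}\label{plane}
Assume \CH. Then there is a dense, connected, locally connected $\lambda$-set in $\RR^2$ that is relatively \CDH.
\end{theorem}

\begin{proof}
Let $M_\alpha$, $\alpha<\omega_1$, list the non-degenerate continua in $\RR^2$. We recursively choose points $x_\alpha\in M_\alpha\setminus\bigcup_{\beta<\alpha}(R_\beta\times R_\beta)$ and Lebesgue null $G_\delta$-sets $R_\alpha\subseteq\RR$ such that $R_\alpha\times R_\alpha$ contains the countable set $X_\alpha=\bigcup_{\beta\le\alpha}\Gamma_2x_\beta$. The point $x_\alpha$ exists because one of the coordinate projections of $M_\alpha$ contains an interval.

Let $X=\bigcup_\alpha X_\alpha$. The invariant $G_\delta$-set $\bigcap_{\gamma\in\Gamma_2}\gamma[R_\alpha\times R_\alpha]$ meets $X$ exactly in $X_\alpha$. So $X$ is an uncountable $\lambda$-set, and it is relatively \CDH\ by Lemma~\ref{euclid} and Theorem~\ref{main}. A relatively closed set that separates an open disc is locally compact and of positive dimension. It therefore contains some $M_\alpha$ and meets $X$. Hence $X$ meets every open disc in a connected set.
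\end{proof}

Question 4.11 of \cite{HHM} asks for a meager \CDH\ space $X$ that does not embed in $X\setminus D$ for some countable dense set $D$. By Theorem~\ref{main}, an example cannot be \SLH. We construct one whose homeomorphisms are all holomorphic.

The group $\Aut(\CC^2)$ of holomorphic automorphisms is Polish under locally uniform convergence of maps and their inverses. Rosay and Rudin \cite{RR} showed that it acts transitively on the countable dense subsets of $\CC^2$. We need a slight variant of their result.

\begin{lemma}\label{shears}
Let $Q\subseteq\CC^2$ be countable, and let $D,E\subseteq Q$ be such that $D$, $E$, $Q\setminus D$ and $Q\setminus E$ are dense in $\CC^2$. Then some $h\in\Aut(\CC^2)$ satisfies $h[Q]=Q$ and $h[D]=E$.
\end{lemma}

\begin{proof}
Let $P$ be finite and let $z\notin P$. Choose linear coordinates in which $z_i\ne w_i$ for all $w\in P$ and $i=1,2$. Take polynomials $p_i$ with $p_i(z_i)=1$ and $p_i(w_i)=0$ for $w\in P$. The shear $w\mapsto(w_1+sp_2(w_2),w_2)$, followed by the shear $w\mapsto(w_1,w_2+tp_1(w_1))$, fixes $P$ pointwise and sends $z$ to $(z_1+s,z_2+tp_1(z_1+s))$. So the automorphisms that fix $P$ and lie in a given neighborhood of the identity move $z$ to all points of some neighborhood of $z$.

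Fix a complete metric $\rho$ on $\Aut(\CC^2)$ and enumerate $Q=\{q_k:k<\omega\}$. We construct $h_n$ and increasing finite sets $P_n\subseteq Q$ such that $h_n[P_n]\subseteq Q$, $\rho(h_{n+1},h_n)\le2^{-n}$, and conditions (a) and (c) hold. Start with $h_0=\id$ and $P_0=\emptyset$. If $n=2k$ and $q_k\notin P_n$, let $h_{n+1}=gh_n$, where $g$ is close to the identity, fixes $h_n[P_n]$, and moves $h_n(q_k)$ into $E$ or $Q\setminus E$ as (c) requires. Then add $q_k$ to $P_n$. At odd steps do the same for the inverse. The limit of $(h_n)$ is as required.
\end{proof}

\begin{theorem}\label{holo}
Assume \CH. Then there is a dense meager \CDH\ subspace $X$ of $\CC^2$ such that every embedding of $X$ into itself is surjective.
\end{theorem}

\begin{proof}
Call a subset of $\CC^2$ \emph{small} if its three-dimensional Hausdorff measure is zero. The small sets form a $\sigma$-ideal that is invariant under $\Aut(\CC^2)$. Every countable set lies in a small $G_\delta$-set. The zero set of a non-zero entire function is small, since it has $\sigma$-finite two-dimensional measure.

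The complement of a small set $W$ is dense and path-connected. Indeed, for $a\notin W$ the radial projection from $a$ onto a $3$-sphere is locally Lipschitz, so the rays from $a$ that meet $W$ fill a Lebesgue null set. Thus for $a,b\notin W$ and almost every $c$, the segments $[a,c]$ and $[b,c]$ miss $W$.

Let $f_\alpha$, $\alpha<\omega_1$, list the continuous injections from $G_\delta$-subsets of $\CC^2$ into $\CC^2$. Let $(D_\alpha,E_\alpha)$ list the pairs of countable dense subsets of $\CC^2$, each pair appearing uncountably often. We construct increasing countable sets $X_\alpha$, increasing countable groups $G_\alpha\subseteq\Aut(\CC^2)$ preserving $X_\alpha$, and small $G_\delta$-sets $N_\alpha\supseteq X_\alpha$. Points added after stage $\alpha$ will avoid $N_\alpha$.

At stage $\alpha$, let $X'=\bigcup_{\beta<\alpha}X_\beta$ and $G'=\{\id\}\cup\bigcup_{\beta<\alpha}G_\beta$. The set $N=G'(\bigcup_{\beta<\alpha}N_\beta)$ is small and contains the $G'$-invariant set $X'$. Put
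$$W_\alpha=\{z\in\CC^2:z\notin\dom f_\alpha\text{ or }f_\alpha(z)\notin G'z\}.$$
If $W_\alpha$ is small, let $X''=X'$ and $Y_\alpha=\emptyset$. Otherwise choose $x_\alpha\in W_\alpha\setminus(N\cup f_\alpha^{-1}[X'])$ and let $X''=X'\cup G'x_\alpha$. In this case let $Y_\alpha=G'f_\alpha(x_\alpha)$ if $x_\alpha\in\dom f_\alpha$, and $Y_\alpha=\emptyset$ if not. In all cases $X''\cap Y_\alpha=\emptyset$.

Take a countable dense set $C\subseteq\CC^2\setminus(N\cup Y_\alpha)$ and put $X_\alpha=X''\cup G'C$. This set misses $Y_\alpha$, and $X_\alpha\setminus X'$ is dense and misses $N$. If $D_\alpha\cup E_\alpha\subseteq X'$, Lemma~\ref{shears} gives $h$ with $h[X_\alpha]=X_\alpha$ and $h[D_\alpha]=E_\alpha$, and we let $G_\alpha$ be generated by $G'$ and $h$. Otherwise let $G_\alpha=G'$. Finally, let $N_\alpha$ be a small $G_\delta$-set containing $X_\alpha\cup Y_\alpha$.

Put $X=\bigcup_\alpha X_\alpha$. Since $X\cap N_\alpha=X_\alpha$, the space $X$ is a $\lambda$-set and misses every $Y_\alpha$. It is dense in $\CC^2$, hence without isolated points and meager. Every $G_\alpha$ preserves $X$, and every pair of countable dense subsets of $X$ is treated at some stage. So $X$ is \CDH.

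By Lavrentiev's theorem, an embedding $f\colon X\to X$ extends to some $f_\alpha$. Then $W_\alpha$ is small, for otherwise $f(x_\alpha)\in X\cap Y_\alpha$. Let $G'$ be the group from stage $\alpha$. Remove from $\CC^2$ the set $W_\alpha$ and the small sets $\{z:g(z)=g'(z)\}$ for distinct $g,g'\in G'$. The remaining set $M\subseteq\dom f_\alpha$ is dense and path-connected. It is the disjoint union of the countably many relatively closed sets $\{z\in M:f_\alpha(z)=g(z)\}$, $g\in G'$. By Sierpi\'nski's theorem, a continuum has no non-trivial countable partition into closed sets, so each path in $M$ stays in one of these sets. Hence $f_\alpha$ agrees with a single $g\in G'$ on $M$, and by continuity on all of its domain. Therefore $f[X]=g[X]=X$.
\end{proof}

If there is no $\lambda$-set of size $\cont$, then every meager \CDH\ space is zero-dimensional, and Corollary~\ref{char} applies. This settles \cite[Question 4.11]{HHM}.

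\begin{corollary}
In the Cohen model, every meager \CDH\ space $X$ is homeomorphic to $X\setminus D$ for every countable $D\subseteq X$. Under \CH, there is a non-empty meager \CDH\ space $X$ that does not embed in $X\setminus D$ for any non-empty $D\subseteq X$.
\end{corollary}

The hypothesis in Theorem~\ref{equiv} is exact, but we do not know the exact hypotheses for the last two theorems. Nor do we have a characterization of the meager \CDH\ spaces of positive dimension.

\begin{question}
Can \CH\ be replaced by the existence of a $\lambda$-set of size $\cont$ in Theorem~\ref{plane} or in Theorem~\ref{holo}?
\end{question}

\end{document}
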